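\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\Po}{\operatorname{Po}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\hp}{\widehat{\pi}}
\newcommand{\muc}{\mu_{\mathrm c}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{Spanning trees in random regular hypergraphs\\ of arbitrary degree and edge size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cG_{n,r,s}$ be chosen uniformly from the simple $r$-regular $s$-uniform hypergraphs on $n$ vertices. For fixed $r$ and $s$, Greenhill, Isaev and Liang found the degree threshold $\rho(s)$ at which a spanning tree appears. We solve the problem for all $r=r(n)$ and $s=s(n)$ that satisfy the trivial necessary conditions. Except for $2$-regular graphs, the probability of a spanning tree is $1-e^{-\mu}+o(1)$, where $\mu=\mu(n,r,s)$ is explicit. Two new phenomena occur when $s$ grows. There is a critical window, in which the number of spanning trees is asymptotically Poisson, and the threshold drops below $\rho(s)$ once $s$ reaches order $\sqrt n$.
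\end{abstract}

\section{Introduction}\label{s:intro}

A hypergraph on $[n]=\{1,\dots,n\}$ is \emph{$s$-uniform} if its edges are $s$-subsets of $[n]$, \emph{simple} if its edges are distinct, and \emph{$r$-regular} if each vertex lies in exactly $r$ edges. It is a \emph{tree} if it is connected and has no Berge cycle, or equivalently if its vertex--edge incidence graph is a tree. For $s\ge3$ a connected hypergraph may have no spanning tree, so it is natural to ask how large the degree of a typical regular hypergraph must be for one to exist.

Call a triple $(n,r,s)$ of integers \emph{admissible} if
\[
r,s\ge2,\qquad s\mid rn,\qquad s-1\mid n-1,\qquad r\le\binom{n-1}{s-1}.
\]
The last three conditions are needed for a simple $r$-regular $s$-uniform hypergraph on $[n]$ with a spanning tree to exist. Let $\cG_{n,r,s}$ be a uniformly random simple $r$-regular $s$-uniform hypergraph on $[n]$, and let $Y_\cG$ count its spanning trees. All asymptotics are as $n\to\infty$ along an arbitrary sequence of admissible triples, and ``a.a.s.'' means with probability tending to $1$.

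Greenhill, Isaev and Liang~\cite[Theorem 1.1]{GIL} treated fixed $r$ and $s$. Put
\[
L_s(r)=\frac rs\log(s-1)+(r-1)\log(r-1)-\frac qs\log r-\frac{q}{s(s-1)}\log q,\qquad q=rs-r-s.
\]
For $s\ge5$ this function has a unique zero $\rho(s)$ in $(2,\infty)$, and $\rho(s)\sim e^{s-2}/(s-1)$ as $s\to\infty$. They proved, for fixed $(r,s)\ne(2,2)$, that
\begin{equation}\label{eq:GIL}
\Pr(Y_\cG>0)\longrightarrow
\begin{cases}1&\text{if $s\le4$, or $s\ge5$ and $r>\rho(s)$},\\ 0&\text{otherwise.}\end{cases}
\end{equation}
For $(r,s)=(2,2)$ the limit is $0$.

Our main result removes every restriction on the growth of $r$ and $s$. Write $(x)_k$ for the falling factorial, and set
\[
t=\frac{n-1}{s-1},\qquad m=\frac{rn}{s},\qquad K=\binom ns,\qquad
\tau=\frac{n^{t-1}(n-1)!}{t!\,(s-1)!^{\,t}}.
\]
These are the numbers of edges in a spanning tree, in $\cG_{n,r,s}$ and in the complete hypergraph, and the number of $s$-uniform trees on $[n]$. Define
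\begin{equation}\label{eq:mu}
\mu=\mu(n,r,s)=\tau\,\frac{(m)_t}{K^t}\,\frac{(rn)^n}{(rn)_n}.
\end{equation}

\begin{theorem}\label{thm:main}
Along any sequence of admissible triples with $n\to\infty$ and $(r,s)\ne(2,2)$,
\[
\Pr(\cG_{n,r,s}\text{ contains a spanning tree})=1-e^{-\mu}+o(1).
\]
\end{theorem}

The next statement translates this into conditions on the degree. Let
\[
r^*=\binom{n-1}{s-1}\,\tau^{-1/t}.
\]

\begin{corollary}\label{cor:threshold}
Fix $\eps>0$.
\begin{enumerate}
\item[\emph{(a)}] If $s$ is fixed then \eqref{eq:GIL} holds for every $r=r(n)$ with $(r,s)\neq(2,2)$.
\item[\emph{(b)}] Let $s\to\infty$ and $t\to\infty$. Then $\Pr(Y_\cG>0)$ tends to $0$ if $r\le(1-\eps)r^*$, and to $1$ if $r\ge(1+\eps)r^*$. If moreover $s=o(n/\log n)$ then
\[
r^*\sim\rho(s)\,\frac{(n)_s}{n^s}.
\]
\item[\emph{(c)}] If $t$ is fixed and $r/r^*\to x\in[0,\infty]$, then $\Pr(Y_\cG>0)\to1-\exp(-x^t)$.
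\item[\emph{(d)}] Let $s\to\infty$ with $e^s=o(n/\log n)$. Then $\Pr(Y_\cG>0)$ tends to $0$ if $r\le\rho(s)-\eps$, and to $1$ if $r\ge\rho(s)+\eps$.
\end{enumerate}
\end{corollary}

So $\rho(s)$ locates the threshold up to an additive $o(1)$ for $s\le(1-\eps)\log n$, and up to a factor $1+o(1)$ for $s=o(\sqrt n)$. When $s$ is of order $\sqrt n$ the threshold is smaller by a constant factor. At the far end of the range, where $n=2s-1$, the threshold $r^*$ has order $2^ss^{-3/4}$, and by (c) every number in $[0,1]$ occurs as a limiting probability.

The proof also describes the number of spanning trees in and above the critical window.

\begin{theorem}\label{thm:distribution}
\begin{enumerate}
\item[\emph{(a)}] If $\mu\to\mu_\infty\in(0,\infty)$ then $Y_\cG$ converges in distribution to a Poisson variable with mean $\mu_\infty$.
\item[\emph{(b)}] If $s\ge3$, $r\to\infty$, $\mu\to\infty$ and $m^2=o(K)$, then $Y_\cG/\mu\to1$ in probability.
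\end{enumerate}
\end{theorem}

For fixed $r$ and $s$ the limiting distribution is given in~\cite[Theorem 1.2]{GIL}. When $m^2$ is not $o(K)$ we settle existence, but do not determine the distribution of $Y_\cG$.

Some results for growing parameters were already available. Aldosari and Greenhill~\cite{AG} estimated $\E Y_\cG$ when $s\ge3$ and $s^5r^3=o(qn)$. This gives non-existence in part of the range, but near the threshold it requires $s=O(\log n)$. For graphs the question is one of connectivity, which is known~\cite{CFR,KSVW}. For fixed $s$ and $\log n\ll r\ll n^{s-1}$, Dudek, Frieze, Ruci\'nski and \v Sileikis~\cite{DFRS} embedded an Erd\H os--R\'enyi hypergraph into $\cG_{n,r,s}$, extending work of Kim and Vu~\cite{KV}. Existence of spanning trees in that range then follows from known thresholds, for example from~\cite{FKNP}. For fixed $r$ and $s$, the corresponding thresholds for perfect matchings and loose Hamilton cycles are in~\cite{CFMR} and~\cite{AGIR}. The recent work on contiguity~\cite{FP} also keeps $r$ and $s$ fixed. We know of no earlier existence result near the threshold with $s\to\infty$.

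We close this section with the plan of the proof. The usual transfer from the configuration model fails, since the probability that there is no loop tends to $0$. We therefore work with loopless configurations throughout, and estimate subgraph probabilities by comparing degree sequences (Section~\ref{s:prelim}). The first two moments are treated in Sections~\ref{s:first} and~\ref{s:second}. There we follow~\cite{GIL} in contracting the intersection of two trees, but replace Laplace's method by bounds that are uniform in $r$ and $s$. Section~\ref{s:window} obtains the Poisson limit without higher moments, through a one-sided form of the size-bias characterisation used in the Stein--Chen method~\cite{BHJ}. When repeated edges become likely, we use instead the edge-by-edge coupling scheme of~\cite{DFRS}, with a new analysis that allows any edge size and density (Section~\ref{s:dense}). The pieces are assembled in Section~\ref{s:threshold}, and three longer proofs are deferred to the appendix.

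\section{Preliminaries}\label{s:prelim}

Throughout, $n$ is large, and implied constants are absolute unless stated otherwise. We write
\[
a=s-1,\qquad R=rn,\qquad \kappa=\frac{n^s}{(n)_s}.
\]
Admissibility forces $t\ge2$, so $s\le(n+1)/2$ and $n\le st\le2n$. Since $n=st-(t-1)$, it also forces $s\mid r(t-1)$. Hence
\begin{equation}\label{eq:basic}
\frac sr\le t,\qquad m\ge\frac{rt}2\ge\frac{\sqrt n}{2},\qquad \frac tm\le\frac{s}{ar},\qquad 1\le\kappa\le2^{s/t},
\end{equation}
where the last bound uses $1-x\ge4^{-x}$ on $[0,\frac12]$. The random hypergraph $\cG_{n,r,s}$ is well defined: among simple hypergraphs with $m$ edges, one minimising the sum of squared degrees is regular.

Let $d_H$ denote the degree sequence of $H$. For $k\ge1$ and $b=ak+1$, the count of trees by degree sequence~\cite[Theorem 1.1]{Bacher} can be written as
\begin{equation}\label{eq:bacher}
\sum_{T}\prod_{i=1}^bx_i^{d_T(i)-1}=c_k\,(x_1+\dots+x_b)^{k-1},\qquad c_k=\frac{(ak)!}{k!\,a!^{\,k}},
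\end{equation}
where $T$ runs over the $s$-uniform trees on $[b]$. We use the Chernoff and Hoeffding bounds for hypergeometric variables~\cite[Theorem 2.10]{JLR} without further comment.

\subsection{Configuration model}

Each vertex is replaced by a \emph{cell} of $r$ \emph{points}, and the $R$ points are partitioned into $m$ \emph{parts} of size $s$. A part \emph{projects} to the multiset of its cells, and is a \emph{loop} if a cell is repeated. A \emph{subpartition} is a set of disjoint $s$-sets of points. We call it a tree or a forest if its projection is a spanning tree or a forest on $[n]$. A uniformly random partition contains a given subpartition with $f$ parts with probability
\[
\pi(f)=\frac{(m)_f\,s!^{\,f}}{(R)_{sf}}.
\]

The following observation converts \eqref{eq:bacher} into counts of subpartitions. Suppose that cell $i$ has $w_i$ available points, and write $x_A=\sum_{i\in A}x_i$. The linear map
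\begin{equation}\label{eq:map}
\prod_i x_i^{\alpha_i}\longmapsto\prod_i(w_i)_{\alpha_i}
\end{equation}
sends $x_{A_1}\cdots x_{A_\ell}$ to the number of sequences of $\ell$ distinct available points whose $h$th term lies in a cell of $A_h$ for every $h$.

Applying this with $w_i=r-1$, the number of trees is $N=c_t\,r^n(R-n)_{t-1}$. Moreover, for a uniformly random tree $T$, each $d_T(v)-1$ is hypergeometric with mean less than $1$. Therefore
\begin{equation}\label{eq:l2}
\E\,\|d_T\|^2\le5n,
\end{equation}
where $\|\cdot\|$ is the Euclidean norm. Put $\hp(f)=\kappa^f\pi(f)$. Using $st=n+t-1$, we find
\begin{equation}\label{eq:muc}
\muc:=N\pi(t)=\frac{s^t\binom mt r^n}{n\binom Rn},\qquad \mu=\kappa^t\muc=N\hp(t).
\end{equation}

\subsection{Loopless configurations}

Let $P$ be a uniformly random partition with no loops, and let $Y$ be the number of trees in $P$. Order the parts at random and project them. This gives a uniform element $B=(E_1,\dots,E_m)$ of the set $\cB$ of sequences of $s$-sets that cover each vertex exactly $r$ times. Conditioned on the $E_i$ being distinct, $\{E_1,\dots,E_m\}$ has the law of $\cG_{n,r,s}$. The \emph{codegree} of two vertices is the number of indices $i$ for which $E_i$ contains both.

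\begin{lemma}\label{lem:loopless}
Let $s\ge3$, and let $H$ be a loopless subpartition with $f\le\min\{2t,3m/4\}$ parts.
\begin{enumerate}
\item[\emph{(a)}] $\Pr(H\subseteq P)\le\hp(f)\,e^{O(s/r)}$.
\item[\emph{(b)}] If $r\to\infty$ then $\Pr(H\subseteq P)\ge\hp(f)\exp\big(-O(s/r+\|d_H\|^2/m)\big)$.
\item[\emph{(c)}] Each codegree is stochastically dominated by the size of the intersection of two independent uniform $r$-subsets of $[m]$.
\item[\emph{(d)}] The probability that two of the $E_i$ coincide is at most $m^2/K$. Hence the total variation distance between $Y$ and $Y_\cG$ is at most $m^2/K$.
\end{enumerate}
\end{lemma}

The proof is given in Section~\ref{a:loopless}.

\section{First moment}\label{s:first}

Define $\Theta=\kappa sme^{-a}/t$, and note that $\Theta\ge rae^{-a}$.

\begin{lemma}\label{lem:mubounds}
We have $\Theta/(es)\le\mu^{1/t}\le2e\,rs\,2^{-s/2}$. In particular, $\mu^{1/t}\to\infty$ if $s$ is fixed and $r\to\infty$.
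\end{lemma}

\begin{proof}
Let $\beta=\Pr(\Bin(R,1/r)=n)$. Stirling's formula gives $1/n\le\beta\le1$, and by \eqref{eq:muc},
\[
\mu=(\kappa s)^t\binom mt\frac{(1-1/r)^{(r-1)n}}{n\beta}.
\]
We have $(m/t)^t\le\binom mt\le(er)^t$ and $1/e\le(1-1/r)^{r-1}\le1/2$. The upper bound now follows from $\kappa\le2^{s/2}$. For the lower bound, $\mu\ge\Theta^t/(en)$ and $n\le s^t$.
\end{proof}

Most of our work concerns the range
\begin{equation}\label{eq:range}
s\ge3,\qquad r\to\infty,\qquad r\ge2^{s/3}.
\end{equation}
Here $s=O(\log r)$, so $s/r\to0$ and $t=o(m)$.

\begin{lemma}\label{lem:first}
If $s\to\infty$ and $r<2^{s/3}$, then $\mu\to0$ and $\E Y\to0$. If \eqref{eq:range} holds then $\E Y\sim\mu$.
\end{lemma}

\begin{proof}
By \eqref{eq:basic}, Lemma~\ref{lem:loopless}(a) applies with $f=t$, and gives $\E Y\le\mu e^{O(s/r)}\le\mu e^{O(t)}$. In the first case $\mu^{1/t}\to0$ by Lemma~\ref{lem:mubounds}, as required. In the second case, Lemma~\ref{lem:loopless}(b), Jensen's inequality and \eqref{eq:l2} give $\E Y\ge\mu e^{-O(s/r)}$, because $n/m=s/r$.
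\end{proof}

\section{Second moment}\label{s:second}

Assume \eqref{eq:range}. For $0\le j<t$, let $N_j$ be the number of ordered pairs $(T,T')$ of trees such that $T\cup T'$ is a subpartition and $|T\cap T'|=j$. Whenever $j$ is given, we write
\[
k=t-j,\qquad b=ak+1=n-aj,\qquad A_j=\frac{N_j\,\hp(t+k)}{\mu^2}.
\]
Lemma~\ref{lem:loopless}(a) gives $\E(Y)_2\le(1+o(1))\mu^2\sum_{j<t}A_j$. Let $z=(r-1)a=q+1$, and define the coefficient
\[
C_j=[y^j]\;(1+y)^{R-n-1}(1-qy)^{-(b-1)}.
\]

\begin{lemma}\label{lem:exact}
For $0\le j<t$,
\begin{equation}\label{eq:exact}
\frac{N_j\,\pi(t+k)}{\muc}=\frac nb\,(b-1)!\,(r-1)^b\,s^k\,\frac{t!\,(m-t)_k}{k!^{\,2}}\,\frac{C_j}{(R-n)_{b+j}}.
\end{equation}
\end{lemma}

\begin{proof}
The forest $F=T\cap T'$ has $b$ components. A component with $h$ parts has $\nu=ah+1$ cells and $r+qh$ points not used by $F$. Merge these unused points into a single cell. This gives $b$ cells, of sizes $w_1,\dots,w_b\ge r$ with sum $W=R-sj$. The sets $T\setminus F$ and $T'\setminus F$ are trees on the new cells with no common point. By \eqref{eq:bacher} and \eqref{eq:map}, they can be chosen in
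\begin{equation}\label{eq:pairs}
c_k^2\,(W-2b)_{2k-2}\prod_{i=1}^b(w_i)_2
\end{equation}
ways.

Next we sum $\prod_i(w_i)_2$ over $F$. For $h\ge1$ there are $c_hr^\nu((r-1)\nu)_{h-1}$ trees on $\nu$ given original cells. Multiplying by $(r+qh)_2/\nu!$ gives
\[
\frac{r^\nu(r-1)}{a!^{\,h}}\binom{zh+r-2}{h},
\]
and this is also the correct weight for $h=0$. Therefore
\[
\sum_F\prod_i(w_i)_2=\frac{n!}{b!}\,\frac{r^n(r-1)^b}{a!^{\,j}}\,[x^j]f(x)^b,\qquad f(x)=\sum_{h\ge0}\binom{zh+r-2}{h}x^h .
\]
Let $y=y(x)$ solve $y=x(1+y)^z$. For any power series $\Psi$, Lagrange inversion gives
\[
[x^h]\,\Psi(y)\frac{1+y}{1-qy}=[y^h]\,\Psi(y)(1+y)^{zh}.
\]
Taking $\Psi=(1+y)^{r-2}$ shows that $f=(1+y)^{r-1}/(1-qy)$. Taking $\Psi=(1+y)^{(r-1)b-1}(1-qy)^{-(b-1)}$ then shows that $[x^j]f^b=C_j$, since $(r-1)b+zj=R-n$.

Finally, $(W-2b)_{2k-2}/(R)_{s(t+k)}=1/(R)_{n+b+j}$. Multiplying by $\pi(t+k)$ and dividing by $\muc$ gives \eqref{eq:exact}.
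\end{proof}

We treat small and large overlaps separately. The first of the next two lemmas is proved in Section~\ref{a:small}.

\begin{lemma}\label{lem:small}
If \eqref{eq:range} holds and $\eps=\eps(n)\to0$, then $\sum_{j\le\eps t}A_j\le1+o(1)$.
\end{lemma}

\begin{lemma}\label{lem:large}
Suppose that \eqref{eq:range} holds and $\liminf\mu>0$. Then $\sum_{\eps t<j<t}A_j=o(1)$ for each fixed $\eps\in(0,1)$.
\end{lemma}

\begin{proof}
Constants in this proof may depend on $\eps$. Put $x=k/t\le1-\eps$ and $L=R-n-b=zj+(r-2)b$. Writing $1-qy=(1+y)\big(1-\frac{zy}{1+y}\big)$ and expanding gives
\[
C_j=\binom LjS_j,\qquad S_j=\sum_{i=0}^j\binom{ak-1+i}{i}\frac{z^i(j)_i}{(L)_i}.
\]
For $0\le l<j$,
\[
\frac{z(j-l)}{L-l}=1-\frac{(r-2)b+ql}{L-l}\le1-\frac{(r-2)a(l+1)}{(r-1)n}\le1-\frac{l+1}{2t}.
\]
So $z^i(j)_i/(L)_i\le e^{-i^2/(4t)}\le e^{\eta^2t-\eta i}$ for every $\eta>0$. Choose $\eta=-\log(1-\sqrt x)=O(\sqrt x)$. Then
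\[
S_j\le e^{\eta^2t}(1-e^{-\eta})^{-ak}=e^{O(k)}x^{-ak/2}.
\]
By \eqref{eq:exact},
\[
\mu A_j=\frac{n\,(b-1)!\,(r-1)^b}{b\,(R-n)_b}\,(\kappa s)^k\binom tk\binom{m-t}{k}S_j .
\]
Since $(R-n)_b\ge((r-2)n)^b$ and $(ak)!\le eb\,(ak/e)^{ak}$, the first factor is at most $e^{O(k)}(x/e)^{ak}$. The two binomial coefficients are at most $(e/x)^k$ and $(em/(xt))^k$. Hence $\mu A_j\le e^{O(k)}(\Theta x^{a/2-2})^k$. By Lemma~\ref{lem:mubounds}, there is a constant $C$ such that
\[
A_j\le\mu^{-j/t}\big(Cs\,x^{a/2-2}\big)^k.
\]

By passing to subsequences, we may assume that $s\to\infty$ or that $s$ is constant. If $s\to\infty$, then $\mu^{-j/t}$ is bounded and $Cs\,x^{a/2-2}\le Cs(1-\eps)^{a/2-2}\to0$. The sum over $k\ge1$ is therefore $o(1)$. If $s$ is constant, then $\mu^{1/t}\to\infty$ and $x^{(a/2-2)k}\le x^{-xt}\le e^t$. Thus $A_j\le(C'\mu^{-\eps/t})^t$ for some $C'=C'(s,\eps)$, and again the sum is $o(1)$.
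\end{proof}

Letting $\eps\to0$ slowly enough in these two lemmas gives the following.

\begin{corollary}\label{cor:second}
If \eqref{eq:range} holds and $\liminf\mu>0$, then
\[
\sum_{j<t}A_j\le1+o(1)\qquad\text{and}\qquad\E(Y)_2\le(1+o(1))\mu^2.
\]
\end{corollary}

\section{The critical window}\label{s:window}

In this section we assume \eqref{eq:range} and $\mu\to\mu_\infty\in(0,\infty)$. The idea is to find in $P$ a tree with one part missing, and to insert that part without destroying any existing tree.

A \emph{marked tree} is a pair $(T,e)$ where $T$ is a tree and $e\in T$. Let $Z$ count the marked trees with $T-e\subseteq P$. For $0\le j<t$, let $N_j^*$ count the ordered pairs of marked trees $(T,e),(T',e')$ such that $(T-e)\cup(T'-e')$ is a subpartition and $|(T-e)\cap(T'-e')|=j$. Call such a pair \emph{clean} if $T\cup T'$ is a subpartition and $|T\cap T'|=j$. There are exactly $k^2N_j$ clean pairs. The following lemma is proved in Section~\ref{a:marked}.

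\begin{lemma}\label{lem:marked}
Uniformly for $0\le j<t$, we have $N_j^*=(1+O(s/r))\,k^2N_j$.
\end{lemma}

Put $g=\kappa\,a!/R^a$. For $1\le f\le2t$,
\begin{equation}\label{eq:ratio}
\frac{\hp(f)}{\hp(f-1)}=\kappa\binom{R-s(f-1)-1}{a}^{-1}=(1+O(s/r))\,g.
\end{equation}

\begin{lemma}\label{lem:Z}
\begin{enumerate}
\item[\emph{(a)}] $\E Z\sim tN\hp(t-1)\sim t\mu/g$, and $\E Z^2\sim(\E Z)^2$.
\item[\emph{(b)}] Consider triples $(T,e,T')$ where $(T,e)$ is a marked tree, $T'$ is a tree, $(T-e)\cup T'\subseteq P$, and some point of $e$ is used by $T'$. Their expected number is $o(\E Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The estimate for $\E Z$ is proved as in Lemma~\ref{lem:first}. By Lemmas~\ref{lem:loopless}(a) and~\ref{lem:marked}, \eqref{eq:ratio} and Corollary~\ref{cor:second},
\[
\E Z^2\le(1+o(1))\sum_{j<t}k^2N_j\,\hp(t+k-2)\le(1+o(1))\,(t\mu/g)^2 .
\]

For (b), let $j=|(T-e)\cap T'|$. Marking any one of the $k$ parts of $T'\setminus(T-e)$ produces a pair that is counted by $N_j^*$ and is not clean. So there are $o(kN_j)$ possible triples with this value of $j$. Their total expected number in $P$ is
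\[
o(1)\sum_{j<t}kN_j\,\hp(t+k-1)=o(t\mu^2/g)=o(\E Z).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:sizebias}
For every fixed integer $\ell\ge1$,
\[
\mu\,\Pr(Y\ge\ell)\le\E\big[Y\,\one_{Y\ge\ell+1}\big]+o(1).
\]
\end{lemma}

\begin{proof}
Choose $(P,T,e)$ uniformly among all triples consisting of a loopless partition with ordered parts and a marked tree with $T-e\subseteq P$. Write $\Pr^*$ for this law. Let $B=(E_1,\dots,E_m)$ be the projection of $P$, let $I\subset[m]$ index the parts of $T-e$, and let $A$ be the projection of $e$. Given $P$, $I$ and $A$, there are at most $r^s$ choices for $e$. Hence
\begin{equation}\label{eq:atom}
\text{each value of $(B,I,A)$ has probability at most }\frac{r^s}{|\cB|\,\E Z}.
\end{equation}
The law of $B$ has density $Z/\E Z$ with respect to the uniform law. By Lemma~\ref{lem:Z}(a), the two laws are at total variation distance $o(1)$.

\medskip\noindent\emph{The switching.}
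List $E_1\setminus A=\{u_1,\dots,u_h\}$ and $A\setminus E_1=\{v_1,\dots,v_h\}$ in increasing order. For $i=1,\dots,h$, choose uniformly an edge that contains $v_i$ but not $u_i$. Replace $v_i$ by $u_i$ in that edge, and replace $u_i$ by $v_i$ in $E_1$. Call the result $B^*$; its first edge is $A$. Let $p_A(B,B^*)$ be the transition probability.

At step $i$ the number of choices is $r$ minus the codegree of $u_i$ and $v_i$. This number is positive, is unchanged by all the steps, and is also the number of ways to reverse step $i$. So, for each of the $K$ possible initial values of $E_1$, the transition matrix is doubly stochastic. It follows that
\begin{equation}\label{eq:stoch}
\sum_{B\in\cB}p_A(B,B')=K\qquad\text{for each $B'\in\cB$ with first edge $A$.}
\end{equation}

Let $J$ be the union of $I$ and the index sets of all spanning trees of $B$. Let $\cE$ be the event that $1\notin J$ and no edge indexed by $J$ is altered. On $\cE$, all the old trees survive and $I\cup\{1\}$ indexes a new one. Thus $Y(B^*)\ge Y(B)+1$ on $\cE$.

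\medskip\noindent\emph{The event $\cE$ holds a.a.s.}
We have $|J|\le t(Y+1)$, where $Y$ is bounded in probability and $t=o(m)$. Since the order of the parts is uniform, $1\notin J$ a.a.s.

Next, a.a.s.\ all codegrees are at most $0.9r$. Indeed, by Lemma~\ref{lem:loopless}(c), a given codegree exceeds $0.9r$ with probability at most $e^{-r/10}$, since $r^2/m\le2r/3$. This suffices if $r\ge\log^2n$. For smaller $r$, a given codegree is at least $3$ with probability at most $(rs/n)^3=o(n^{-2})$.

Write $d_J(v)$ for the number of edges indexed by $J$ that contain $v$. When the two events above hold, the switching alters an edge indexed by $J$ with probability at most $10\sum_{v\in A}d_J(v)/r$. We show that this tends to $0$ in probability, treating $I$ and $J\setminus I$ separately.

By Lemmas~\ref{lem:loopless}(a) and~\ref{lem:Z}(a), the law of $(T,e)$ has density at most $1+o(1)$ with respect to the uniform law on marked trees. Under the uniform law, $\sum_{v\in A}d_T(v)$ has mean $\E\|d_T\|^2/t\le5s=o(r)$. This deals with $I$.

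Given $P$, $I$ and $A$, the points of $e$ are independent, and each is uniform among the points of its cell not used by $T-e$. So $e$ avoids all the parts indexed by $J\setminus I$ with conditional probability at most
\[
\exp\Big(-\frac1r\sum_{v\in A}d_{J\setminus I}(v)\Big).
\]
By Lemma~\ref{lem:Z}(b), $e$ does avoid these parts a.a.s. Hence the exponent tends to $0$ in probability, and $\Pr^*(\cE)\to1$.

\medskip\noindent\emph{Conclusion.}
Let $Y_1(B')$ count the spanning trees of $B'$ that use index $1$. If $\cE$ holds and $B^*=B'$, then $A$ is determined and there are at most $Y_1(B')$ possibilities for $I$. By \eqref{eq:atom} and \eqref{eq:stoch},
\[
\Pr^*(\cE,\ B^*=B')\le\frac{r^sK}{|\cB|\,\E Z}\,Y_1(B').
\]
Sum over those $B'$ with $Y(B')\ge\ell+1$, and use the symmetry between the indices. This gives
\[
\Pr(Y\ge\ell)-o(1)\le\frac{r^sK}{\E Z}\cdot\frac tm\,\E\big[Y\one_{Y\ge\ell+1}\big].
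\]
The lemma follows, because $\E Z\sim t\mu/g$ and $r^sKg=m$.
\end{proof}

\begin{corollary}\label{cor:poisson}
The variable $Y$ converges in distribution to a Poisson variable with mean $\mu_\infty$.
\end{corollary}

\begin{proof}
As $\E Y^2$ is bounded, $Y$ is uniformly integrable. Let $U$ be any subsequential limit. Then $\E U=\mu_\infty$, and $\E(U)_2\le\mu_\infty^2$ by Corollary~\ref{cor:second} and Fatou's lemma. Lemma~\ref{lem:sizebias} gives
\[
\mu_\infty\Pr(U\ge\ell)\le\E\big[U\one_{U\ge\ell+1}\big]\qquad(\ell\ge1).
\]
Summing over $\ell\ge1$ yields $\mu_\infty^2\le\E(U)_2$, so each of these inequalities is an equality. Equality also holds for $\ell=0$. Taking differences gives $\mu_\infty\Pr(U=\ell)=(\ell+1)\Pr(U=\ell+1)$ for all $\ell\ge0$, which characterises the Poisson law.
\end{proof}

\section{Dense hypergraphs}\label{s:dense}

We now consider the range in which Lemma~\ref{lem:loopless}(d) may give no information:
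\begin{equation}\label{eq:dense}
s\ge3,\qquad m^2\ge K/\log n.
\end{equation}
We use the following theorem of Frankston, Kahn, Narayanan and Park.

\begin{theorem}[{\cite[Theorem 1.6]{FKNP}}]\label{thm:FKNP}
There is an absolute constant $C$ with the following property. Let $\mathcal H$ be a nonempty family of subsets of a finite set $X$, each of size at most $n$. Suppose that every $F\subseteq X$ lies in at most $\sigma^{-|F|}|\mathcal H|$ members of $\mathcal H$. Then a uniformly random subset of $X$ of size $C\sigma^{-1}|X|\log n$ contains a member of $\mathcal H$ with probability tending to $1$ as $n\to\infty$.
\end{theorem}

\begin{lemma}\label{lem:spread}
There is an absolute constant $\gamma>0$ such that, for $s\ge3$, a uniformly random $s$-uniform tree on $[n]$ contains any $j$ given edges with probability at most $(\gamma\sqrt{nK})^{-j}$.
\end{lemma}

\begin{proof}
If $t=2$, the probability is at most $2/K$ for $j=1$, and at most $1/\tau=2/(sK)\le4/(nK)$ for $j=2$. So assume that $t\ge3$ and that the given edges form a forest, with components of orders $\nu_i$. Put $k=t-j$. Contracting the components and applying \eqref{eq:bacher}, the probability equals $(c_k/c_t)\,n^{-j}\prod_i\nu_i$.

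Now $\prod_i\nu_i\le s^j$. The ratios $c_l/c_{l-1}=\binom{al-1}{a-1}$ increase with $l$, so $c_t/c_k\ge c_t^{j/t}$. The probability is therefore at most $\sigma^{-j}$, where $\sigma=nc_t^{1/t}/s$. Stirling's bounds give $c_t^{1/t}\ge t^{a-1}/(e\sqrt a)$. Also $n/s\ge2t/3$ and $K=\frac ns\binom{at}a\le t(et)^a$. Hence
\[
\frac{\sigma^2}{K}\ge\frac{(t/e)^a}{17at}\ge\frac{(3/e)^{a-2}\,t}{17e^2a}=\Omega(at)=\Omega(n).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:embed}
Suppose that \eqref{eq:dense} holds and $m/K\le1-1/t$. Let $\ell=\lfloor\sqrt K/\log n\rfloor$. Then $G=\cG_{n,r,s}$ can be coupled with a uniformly random family of $\lfloor\ell/4\rfloor$ distinct $s$-sets so that a.a.s.\ $G$ contains this family.
\end{lemma}

\begin{proof}
For distinct vertices $u,v$, let $D_{uv}$ be the family of $(s-1)$-sets $S\subseteq[n]\setminus\{u,v\}$ such that exactly one of $S+u$ and $S+v$ is an edge of $G$. We say that $S$ \emph{goes to} $u$ or to $v$ accordingly. By regularity, exactly half of $D_{uv}$ goes to $u$. The \emph{$uv$-class} of $G$ consists of the hypergraphs obtained by choosing this half in all possible ways. These classes partition the set of simple regular hypergraphs.

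Put $D=m(1-m/K)/(3n)$. Our assumptions give $D\ge\sqrt{K/\log n}/(6n)$. We have $K\ge\binom n3$, and $K\ge\binom n{10}$ if $s\ge10$. It follows that
\begin{equation}\label{eq:D}
D/(s^3\log n)\to\infty .
\end{equation}

\medskip\noindent\emph{Step 1: with probability $1-n^3e^{-\Omega(D)}$, all $|D_{uv}|$ are at least $D/10$.}
The function $\vartheta\mapsto|G\setminus\vartheta G|$ on permutations of $[n]$ is subadditive. Its average is $m(1-m/K)$, and its value at the transposition $(u\,w)$ is $|D_{uw}|$. For a fixed $u$, every permutation is a product of at most $3n$ transpositions of the form $(u\,w)$. So there is always some $w$ with $|D_{uw}|\ge D$.

Fix distinct $u,v,w$, and condition on a $uw$-class with $|D_{uw}|\ge D$. For $S\in D_{uw}$, put $S'=S$ if $v\notin S$, and $S'=S-v+w$ otherwise. The map $S\mapsto S'$ is injective. In the first case the presence of $S'+v$ is fixed by the class, while $S'+u=S+u$. In the second case the presence of $S'+u$ is fixed by the class, while $S'+v=S+w$. In either case, exactly one of the two destinations of $S$ makes $S'\in D_{uv}$. Writing $d=|D_{uw}|$, the conditional probability that $|D_{uv}|<D/10$ is therefore at most
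\[
\binom{d}{d/2}^{-1}\sum_{i\le d/10}\binom di=e^{-\Omega(D)}.
\]
A union bound over $u,v,w$ completes this step.

\medskip\noindent\emph{Step 2: adjacent edges are almost equally likely.}
Reveal the edges of $G$ in uniformly random order, and let $H_i$ consist of the first $i$ edges. Consider $i<\ell$, and note that $\ell=o(m)$. For a pair $u,v$, let $y_u$ count the sets $S\in D_{uv}$ with $S+u\in G\setminus H_i$, and define $y_v$ similarly. Call $i$ \emph{bad} if $y_u<(1-\frac1{4s})y_v$ for some ordered pair $u,v$.

Given $G$, both $y_u$ and $y_v$ are hypergeometric with mean $|D_{uv}|(1-i/m)/2$. By Step~1 and \eqref{eq:D},
\[
\Pr(i\text{ is bad})\le n^3e^{-\Omega(D)}+n^2e^{-\Omega(D/s^2)}\le K^{-4}.
\]
By Markov's inequality, a.a.s.
\begin{equation}\label{eq:good1}
\Pr(i\text{ is bad}\mid H_i)\le K^{-2}
\end{equation}
holds for all $i<\ell$.

Put $\varphi(e)=\Pr(e\in G\mid H_i)$, and suppose that $S+u$ and $S+v$ are $s$-sets outside $H_i$. Condition on $H_i$ and on the $uv$-class, which together determine $y_u$ and $y_v$. If $S\notin D_{uv}$, then $S+u$ and $S+v$ are both present or both absent. Otherwise their conditional probabilities are proportional to $y_u$ and $y_v$. So \eqref{eq:good1} implies
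\begin{equation}\label{eq:adjacent}
\varphi(S+u)\ge\Big(1-\frac1{4s}\Big)\varphi(S+v)-K^{-2}.
\end{equation}

\medskip\noindent\emph{Step 3: all edges are comparably likely.}
A.a.s., for all $i<\ell$,
\begin{equation}\label{eq:good2}
\text{every $(s-1)$-set lies in fewer than $(n-s)/2$ edges of $H_i$.}
\end{equation}
Indeed, given $G$, a union bound shows that this fails with probability at most $4^n(\ell/m)^{(n-s)/2}=o(1)$.

Assume \eqref{eq:good1} and \eqref{eq:good2}, and let $e,e'\notin H_i$. Choose $(s-1)$-sets $S_0,\dots,S_h$ with $h\le s-1$, $S_0\subset e$ and $S_h\subset e'$, such that consecutive sets differ in one vertex. By \eqref{eq:good2}, for each $l$ there is $x_l\notin S_{l-1}\cup S_l$ such that $S_{l-1}+x_l$ and $S_l+x_l$ are both outside $H_i$. Apply \eqref{eq:adjacent} at most $2s$ times along the sequence
\[
e,\ S_0+x_1,\ S_1+x_1,\ S_1+x_2,\ \dots,\ S_h+x_h,\ e'.
\]
This gives $\varphi(e)\ge\varphi(e')/2-2sK^{-2}$. Some $e'\notin H_i$ has $\varphi(e')\ge(m-i)/K$. So each $e\notin H_i$ is the next edge revealed with conditional probability $\varphi(e)/(m-i)\ge1/(3K)$.

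\medskip\noindent\emph{Step 4: the coupling.}
For each $i<\ell$, independently, toss a coin with heads probability $1/3$ and draw a uniform $s$-set $\xi_i$. By Step~3, we can generate the edges of $G$ so that $\xi_i\in H_{i+1}$ whenever the coin shows heads and $H_i$ satisfies \eqref{eq:good1} and \eqref{eq:good2}. A.a.s.\ these two conditions hold for all $i<\ell$, and there are at least $\ell/4$ heads. A.a.s.\ the $\xi_i$ are also distinct, since $\ell^2=o(K)$. The sets drawn at the first $\lfloor\ell/4\rfloor$ heads give the required family.
\end{proof}

\begin{corollary}\label{cor:dense}
If \eqref{eq:dense} holds then $\mu\to\infty$ and a.a.s.\ $Y_\cG>0$.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:spread} with $j=t$ gives $\tau\ge(\gamma\sqrt{nK})^t$. Since $(m)_t\ge(m/e)^t$, we obtain $\mu^{1/t}\ge\gamma e^{-1}\sqrt{n/\log n}\to\infty$.

If $m/K>1-1/t$, then a uniformly random tree has on average fewer than one edge outside any given hypergraph with $m$ edges. So $Y_\cG>0$ always. Otherwise apply Lemma~\ref{lem:embed}. By Theorem~\ref{thm:FKNP} and Lemma~\ref{lem:spread}, a random family of $O(\sqrt{K/n}\,\log n)=o(\ell)$ edges already contains a spanning tree a.a.s.
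\end{proof}

\section{Threshold analysis}\label{s:threshold}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:distribution}]
It suffices to consider subsequences along which $\mu$ has a limit in $[0,\infty]$ and one of the following five cases holds.

\smallskip
(i) \emph{Both $r$ and $s$ are constant.} By \cite[Lemma 3.1]{GIL}, the configuration model expectation $\muc$ is within a constant factor of $n^{-1}e^{nL_s(r)}$. By \eqref{eq:basic}, the same is true of $\mu$. By \cite[Lemmas 6.1 and 6.2]{GIL}, $L_s(r)>0$ precisely in the first case of \eqref{eq:GIL}. So $\mu\to\infty$ in that case, $\mu\to0$ otherwise, and \eqref{eq:GIL} gives the result.

\smallskip
(ii) \emph{$s=2$ and $r\to\infty$.} Here $\mu\to\infty$ by Lemma~\ref{lem:mubounds}. A random $r$-regular graph is a.a.s.\ Hamiltonian for $C\le r\le n/C$, where $C$ is a large constant~\cite{CFR}, and for $r>\sqrt n\log n$~\cite{KSVW}. Hence it a.a.s.\ has a spanning tree.

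\smallskip
(iii) \emph{Condition \eqref{eq:dense} holds.} Apply Corollary~\ref{cor:dense}.

\smallskip
(iv) \emph{$m^2=o(K)$, $s\to\infty$ and $r<2^{s/3}$.} By Lemmas~\ref{lem:first} and~\ref{lem:loopless}(d), $\mu\to0$ and a.a.s.\ $Y_\cG=0$.

\smallskip
(v) \emph{$m^2=o(K)$ and \eqref{eq:range} holds.} By Lemma~\ref{lem:loopless}(d) we may replace $Y_\cG$ by $Y$, and $\E Y\sim\mu$ by Lemma~\ref{lem:first}. If $\mu\to0$ then a.a.s.\ $Y=0$. If $\mu$ has a finite positive limit, apply Corollary~\ref{cor:poisson}. If $\mu\to\infty$, then Corollary~\ref{cor:second} and Chebyshev's inequality show that $Y/\mu\to1$ in probability.

\smallskip
This proves Theorem~\ref{thm:main}. A finite positive limit for $\mu$ is possible only in case (v). (For $r=s=2$, \eqref{eq:muc} gives $\mu\to\infty$.) This proves Theorem~\ref{thm:distribution}(a). The hypotheses of Theorem~\ref{thm:distribution}(b) imply \eqref{eq:range}, by Lemma~\ref{lem:first}, so that statement also follows from case (v).
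\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
For (a), pass to a subsequence on which $r$ is constant or $r\to\infty$. In the latter case $\mu\to\infty$ by Lemma~\ref{lem:mubounds}.

In the remaining parts $s\to\infty$. From the definitions,
\[
r^*=\kappa^{-1}n^{a-1+1/t}\Big(\frac{t!}{(n-1)!}\Big)^{1/t},\qquad
\mu^{1/t}=\frac r{r^*}\,e^{O(s/r)}.
\]
Since $(n-1)!\le(n/e)^{n-1}$ and $t!\ge(t/e)^t$, we have $r^*\ge e^{s-2}2^{-s/2}/s$. So if $r<2^{s/3}$, then both $r/r^*$ and $\mu$ tend to $0$. Otherwise $\mu^{1/t}\sim r/r^*$. Theorem~\ref{thm:main} now gives (c) and the first assertion of (b). Stirling's formula gives $r^*=\kappa^{-1}e^{s-2}a^{-1}n^{O(1/t)}$, which yields the second assertion of (b).

In (d) we have $\kappa\to1$, so by (b) we may assume that $r\sim\rho(s)$. Stirling's formula in \eqref{eq:muc}, together with $\kappa^t\le2^s$, gives $\log\mu=nL_s(r)+O(\log n)$. For $x\sim\rho(s)$,
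\[
L_s'(x)=\frac1x+\log\Big(1-\frac1x\Big)-\frac1s\log\Big(1-\frac s{ax}\Big)\sim\frac1{ax}\sim e^{2-s}.
\]
If $|r-\rho(s)|\ge\eps$, then $nL_s(r)$ has the sign of $r-\rho(s)$ and absolute value at least $(1+o(1))\eps ne^{2-s}$. This dominates the error $O(\log n)$.
\end{proof}

\appendix
\section{Technical proofs}

\subsection{Proof of Lemma~\ref{lem:loopless}}\label{a:loopless}

Comparing counts of $0$--$1$ matrices by majorisation of their margins is an idea that we take from Ordentlich and Roth~\cite{OR}. The operation of redistributing a symmetric difference, used here and in Section~\ref{s:dense}, is familiar from the sampling of such matrices~\cite{Verhelst}. We prove all the inequalities that we need.

For $d\in\{0,1,2,\dots\}^n$ with sum $sM$, let $\Phi(d)$ count the sequences of $M$ sets of size $s$ with degree sequence $d$. A uniform partition of cells of sizes $d_1,\dots,d_n$ is loopless with probability
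\[
Q(d)=\Phi(d)\,\frac{s!^{\,M}\prod_vd_v!}{(sM)!}.
\]

\medskip\noindent\emph{Codegrees.}
Suppose that $\Phi(d)>0$. Let $u,v$ be distinct vertices with $x=d_u\ge y=d_v\ge1$, and let $c$ be their codegree in a uniformly random sequence. Let $U,V\subseteq[M]$ index the edges containing $u$ and $v$ respectively. By symmetry, the number of sequences with given $U$ and $V$ depends only on $|U\cap V|$.

We claim that this number is nonincreasing in $|U\cap V|$. Take $i\in U\cap V$ and $i'\notin U\cup V$. Fix $E_i\cap E_{i'}$, $E_i\cup E_{i'}$ and all the other edges, and let $|E_i\triangle E_{i'}|=2h$. There are $\binom{2h-2}{h-2}$ ways to split the symmetric difference with $u,v\in E_i$. There are $\binom{2h-2}{h-1}$ ways with $u\in E_i$ and $v\in E_{i'}$, which is at least as many. This proves the claim.

Hence $c$ is stochastically dominated by the corresponding hypergeometric variable, which proves (c). It also gives
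\begin{equation}\label{eq:Ec}
\E\,\frac{c}{x+1-c}\le\binom My^{-1}\sum_{i=1}^y\binom x{i-1}\binom{M-x}{y-i}=\frac{y}{M-y+1}.
\end{equation}

\medskip\noindent\emph{Changing two degrees.}
Obtain $d^+$ from $d$ by increasing $d_u$ by $1$ and decreasing $d_v$ by $1$. Group sequences by forgetting, for each edge that contains exactly one of $u$ and $v$, which one it contains. A group with codegree $c$ has $\binom{x+y-2c}{x-c}$ members with degree sequence $d$, and $\binom{x+y-2c}{x+1-c}$ members with degree sequence $d^+$. Therefore
\begin{equation}\label{eq:Phi}
\Phi(d^+)=\Phi(d)\,\E\,\frac{y-c}{x+1-c}\le\Phi(d),
\end{equation}
and
\[
\frac{Q(d^+)}{Q(d)}=1-\frac{x+1-y}{y}\;\E\,\frac c{x+1-c}.
\]
By \eqref{eq:Ec},
\begin{equation}\label{eq:Q}
\frac{M-x}{M-y+1}\,Q(d)\le Q(d^+)\le Q(d).
\end{equation}
If $\Phi(d)=0$, then the grouping shows that $\Phi(d^+)=0$ as well.

Given $E_1=A$, the probability that $E_2=A'$ is proportional to $\Phi(r\one-\one_A-\one_{A'})$. By \eqref{eq:Phi}, this is smallest when $A'=A$. So $\Pr(E_1=E_2)\le1/K$, which proves (d).

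Call a degree sequence \emph{balanced} if its entries differ by at most $1$. Let $Q_M=Q(d^\circ)$, where $d^\circ$ is balanced with sum $sM$. Every sequence with this sum arises from a balanced one by moves $d\mapsto d^+$. So, if all entries of $d$ are at most $M$, then \eqref{eq:Q} gives
\begin{equation}\label{eq:sandwich}
Q_M\prod_v\frac{(M-d^\circ_v)!}{(M-d_v)!}\le Q(d)\le Q_M .
\end{equation}
The upper bound also holds if some entry exceeds $M$, since then $Q(d)=0$.

\medskip\noindent\emph{Changing the number of edges.}
We claim that
\begin{equation}\label{eq:step}
Q_{M+1}=\kappa^{-1}e^{O(s/M)}\,Q_M\qquad\text{for }m/4\le M<m.
\end{equation}
Let $d$ be balanced with sum $s(M+1)$, and expose the points of the first part one at a time. Suppose that the first $i<s$ points lie in distinct cells. Every cell has size $s(M+1)/n+O(1)$, and $i/n<1/2$. So the next point lies in a new cell with probability $(1-i/n)(1+O(1/M))$. The first part is therefore loopless with probability $\kappa^{-1}e^{O(s/M)}$.

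If this part projects to $A$, then the remaining parts are loopless with probability $Q(d-\one_A)$. The sequence $d-\one_A$ arises from a balanced one by at most $s$ moves, each with $x=y\le s(M+1)/n\le2(M+1)/3$. By \eqref{eq:Q}, $Q(d-\one_A)=e^{O(s/M)}Q_M$. This proves \eqref{eq:step}.

\medskip\noindent\emph{Completing the proof.}
Put $M=m-f$. Then
\[
\Pr(H\subseteq P)=\pi(f)\,\frac{Q(r\one-d_H)}{Q_m}.
\]
By \eqref{eq:step}, $Q_M/Q_m=\kappa^fe^{O(sf/m)}=\kappa^fe^{O(s/r)}$. So the upper bound in \eqref{eq:sandwich} gives (a).

If $r\to\infty$ then $M':=M-r\ge m/4$, because $r/m=s/n\le2/3$ and $f=o(m)$. For integers $h\ge0$,
\[
1\le\frac{(M'+h)!}{M'!\,(M')^h}\le e^{h^2/M'}.
\]
The vectors $r\one-d^\circ$ and $d_H$ are nonnegative and have the same sum. Hence, for $d=r\one-d_H$, the product in \eqref{eq:sandwich} is at least $\exp(-\|d_H\|^2/M')$. This proves (b). \qed

\subsection{Proof of Lemma~\ref{lem:small}}\label{a:small}

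All estimates below are uniform over $j\le\eps t$. Put $\lambda=ns/(a^2r)$, so that $\lambda\le2t/r$ and $\lambda z\ge n/2$. We first express \eqref{eq:exact} in terms of probabilities. Let
\[
h_j=\binom tj\binom{m-t}{k}\Big/\binom mt,\qquad \beta=\Pr(\Bin(R,1/r)=n).
\]
Let $T_j$ be the probability of the outcome $(b,\,j,\,R-n-b-j)$ in $R-n$ independent trials with three outcomes, of probabilities
\[
p_1=\frac q{rz},\qquad p_2=\frac s{arz},\qquad p_3=\frac{z^2-1}{arz}.
\]
These sum to $1$, and $(R-n)p_1=n-a\lambda$ and $(R-n)p_2=\lambda$.

Let $X$ be the sum of a $\Bin(R-n-1,z^{-2})$ variable and an independent Poisson variable with random mean $\Gamma/z$. Here $\Gamma$ is a sum of $b-1$ independent standard exponential variables. Comparing generating functions,
\[
\Pr(X=j)=(1-z^{-2})^{R-n-1}\Big(\frac z{z+1}\Big)^{b-1}(z^2-1)^{-j}\,C_j .
\]
We have $p_3=(1-z^{-2})(1-1/r)$, $p_3/p_1=(z+1)/a$ and $p_3/p_2=(z^2-1)/s$. Dividing \eqref{eq:exact} by $\muc$ and substituting gives the exact identity
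\begin{equation}\label{eq:identity}
A_j=\kappa^{-j}\Big(1-\frac1z\Big)\Big(\frac nb\Big)^2\,\frac{h_j\,\beta\,\Pr(X=j)}{T_j}.
\end{equation}

Write $\Po_\Lambda(i)=e^{-\Lambda}\Lambda^i/i!$ and $\omega_i=\Po_i(i)$. Then $\Po_\Lambda(i)=\omega_ie^{-I_\Lambda(i)}$, where $I_\Lambda(i)=i\log(i/\Lambda)-i+\Lambda$ satisfies
\begin{equation}\label{eq:I}
\frac{(i-\Lambda)^2}{2\max\{i,\Lambda\}}\le I_\Lambda(i)\le\frac{(i-\Lambda)^2}{\Lambda}.
\end{equation}
If $i$ and $i'$ are positive integers with $i\sim i'$, then $\omega_i\sim\omega_{i'}$. (If they are bounded, they are eventually equal.) We also use
\begin{equation}\label{eq:binpo}
\Pr(\Bin(M,p)=i)=\Po_{Mp}(i)\,\Po_{M(1-p)}(M-i)/\omega_M
\end{equation}
and its analogue for three outcomes. Note that $k\sim t$ and $b\sim n$.

Write $h_j$ as a ratio of binomial probabilities with $p=t/m$. With $\lambda'=t^2/m=\lambda(1-1/n)^2$, we get
\[
h_j\le\Po_{\lambda'}(j)\,\frac{\omega_k^2\,\omega_{m-t-k}\,\omega_m}{\omega_t^2\,\omega_{m-t}^2}\le(1+o(1))\Po_\lambda(j),
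\]
since $0\le\lambda-\lambda'=o(1)$. Similarly $\beta\sim\omega_n$.

In $T_j$, the first and third coordinates differ from their means by at most $a|j-\lambda|$, and these means are $\Omega(n)$. So \eqref{eq:I} gives
\[
T_j\ge(1+o(1))\,\omega_n\Po_\lambda(j)\exp\big(-O(a^2(j-\lambda)^2/n)\big).
\]

For $X$, apply \eqref{eq:binpo} to the binomial summand, whose relevant values are at most $j=o(R)$. This gives
\[
\Pr(X=j)\le(1+o(1))\,\E\Po_\Lambda(j),\qquad \Lambda=\frac{R-n-1}{z^2}+\frac\Gamma z,
\]
and a direct calculation shows that
\[
\E\Lambda=\lambda-\frac{j-\lambda}{r-1}-\frac{z+1}{z^2}.
\]
Put $\theta=(j-\lambda)/\lambda$, so that $|\theta|/z\le2|j-\lambda|/n=o(1)$. The inequality $\log x\le x-1$ gives $\Po_\Lambda(j)\le\Po_\lambda(j)\,e^{\theta(\Lambda-\lambda)}$. Now $\theta(\E\Lambda-\lambda)\le2|\theta|/z=o(1)$, and
\[
\E\,e^{\theta(\Lambda-\E\Lambda)}=\Big(\frac{e^{-\theta/z}}{1-\theta/z}\Big)^{b-1}\le e^{n\theta^2/z^2}\le e^{4(j-\lambda)^2/n}.
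\]
Substituting all these bounds into \eqref{eq:identity}, we obtain
\[
A_j\le(1+o(1))\Po_\lambda(j)\exp\big(O(a(j-\lambda)^2/t)\big).
\]

We claim that the exponent is $o(1)\cdot I_\lambda(j)$. If $j\le t/\sqrt r$, this follows from \eqref{eq:I}, because $a/\sqrt r\to0$. If $j>t/\sqrt r$, then $I_\lambda(j)\ge\frac13j\log r$, while $a(j-\lambda)^2/t\le\eps aj=o(j\log r)$.

Finally, let $U$ be Poisson with mean $\lambda$. Chernoff's bound gives $\Pr(I_\lambda(U)\ge y)\le2e^{-y}$ for $y\ge0$. Hence, for some $\delta\to0$,
\[
\sum_{j\le\eps t}A_j\le(1+o(1))\,\E\,e^{\delta I_\lambda(U)}\le(1+o(1))\Big(1+\frac{2\delta}{1-\delta}\Big)=1+o(1).
\]
This completes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:marked}}\label{a:marked}

Only the upper bound needs proof. Fix $F=(T-e)\cap(T'-e')$ and contract it as in Lemma~\ref{lem:exact}. This gives $b$ cells of sizes $w_i\ge r$, with sum $W$. The number of clean pairs with this $F$ is $k^2$ times \eqref{eq:pairs}. If $k=1$, then the total number of pairs is $\prod_iw_i^2\le(r/(r-1))^s\prod_i(w_i)_2$, as required.

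Now let $k\ge2$, and suppose that $e$ and $e'$ project to $A,A'\subseteq[b]$. Contracting $A$ to one vertex in \eqref{eq:bacher} shows that the trees on $[b]$ containing the edge $A$ have generating function
\[
c_{k-1}\,x_A\,x_{[b]}^{\,k-2}.
\]
Put $o_i=2-\one_A(i)-\one_{A'}(i)$. Consider two trees on $[b]$ with degree sequences $\delta$ and $\delta'$ that contain $A$ and $A'$ respectively. The unmarked edges must receive distinct points, and each incidence of a marked edge with cell $i$ has at most $w_i$ choices. So the number of ways to assign points is at most
\[
\prod_iw_i^{2-o_i}(w_i)_{o_i}\,(w_i-o_i)_{\delta_i+\delta_i'-2}
\le\Big(\frac r{r-1}\Big)^{2s}\prod_i(w_i)_2\,(w_i-o_i)_{\delta_i+\delta'_i-2}.
\]
Apply \eqref{eq:map} with cell sizes $w_i-o_i$, whose sum is $W-2b+2s$. Summed over the two trees, the product $\prod_i(w_i-o_i)_{\delta_i+\delta_i'-2}$ contributes at most
\[
c_{k-1}^2\,w_A\,w_{A'}\,(W-2b+2s-2)_{2k-4},\qquad\text{where } w_A=\sum_{i\in A}w_i .
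\]
We have $\sum_Aw_A=\binom{b-1}aW$ and $c_{k-1}\binom{b-1}a=kc_k$. After summing over $A$ and $A'$, the ratio of the number of all pairs to the number of clean pairs is therefore at most
\[
\Big(\frac r{r-1}\Big)^{2s}\,\frac{W^2}{(W-2b)_2}\cdot\frac{(W-2b+2s-2)_{2k-4}}{(W-2b-2)_{2k-4}}=1+O(s/r).
\]
Here we used $W-2b-2k=R-O(n)$ and $sk=O(n)$. Summing over $F$ completes the proof. \qed

\end{document}
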